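\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\Sym}[1]{\mathrm{FSym}(#1)}
\newcommand{\extsym}[1]{\mathsf{Shuffler}(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks

\title[The Poisson boundary of lampshufflers over arbitrary groups]{The Poisson boundary of lampshuffler groups over arbitrary base groups}
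\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an infinite countable group. We consider random walks of finite entropy on the lampshuffler group $\Sym{H}\rtimes H$ whose permutation coordinate converges pointwise to an injection $F_\infty:H\to H$. For non-degenerate walks, we prove that $F_\infty$ describes the Poisson boundary if and only if it is almost surely surjective, and we show that surjectivity can fail. For every finitely generated $H$, we identify the Poisson boundary of every adapted measure with a finite first moment. This extends a theorem of Silva for $H=\Z$, and covers simple random walks for $H=\Z^d$, $d\ge 3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be an infinite countable group and let $\Sym{H}$ be the group of its finitely supported permutations. The \emph{lampshuffler group} over $H$ is $\extsym{H}\coloneqq\Sym{H}\rtimes H$, where $H$ acts by $(x\cdot f)(y)=xf(x^{-1}y)$. Given a probability measure $\mu$ on $\extsym{H}$, we take independent increments $g_n=(\sigma_n,X_n)$ of law $\mu$ and write
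\[
w_n=g_1\cdots g_n=(F_n,S_n).
\]
We call $F_n$ the \emph{permutation coordinate}. The process $S_n$ is the random walk on $H$ driven by the projection $\bmu$ of $\mu$, and $\xi$ denotes the point that it defines in the Poisson boundary of $(H,\bmu)$. The measure $\mu$ is \emph{adapted} (resp.\ \emph{non-degenerate}) if its support generates $\extsym{H}$ as a group (resp.\ as a semigroup).

Yadin \cite{Yad09} computed the escape exponent of the simple random walk on $\extsym{\Z}$. Silva \cite[Lemma 4.5]{Sil23} showed that if $S_n$ is transient and $\E|\supp{\sigma_1}|<\infty$, then the permutation coordinate \emph{stabilizes}: almost surely, each sequence $F_n(y)$ is eventually equal to some $F_\infty(y)$. The map $F_\infty$ is injective, and the space of injections with the law of $F_\infty$ is a quotient of the Poisson boundary. When such a quotient is the whole Poisson boundary, we say that the corresponding random variable \emph{describes} the Poisson boundary. The main result of \cite{Sil23}, Theorem 1.2 there, says that $F_\infty$ describes the Poisson boundary if $H=\Z$, $\mu$ has a finite first moment and $S_n$ is transient. Its proof uses the non-zero drift of $S_n$. To our knowledge the problem has remained open for other base groups, including for the simple random walk on $\extsym{\Z^3}$.

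Our first theorem removes the restriction on $H$ and weakens the moment condition.

\begin{thm}\label{thm: finite support mean}
Let $H$ be an infinite countable group. Let $\mu$ be a probability measure on $\extsym{H}$ with finite entropy, transient projection to $H$, and $\E|\supp{\sigma_1}|<\infty$.
\begin{enumerate}
\item If $F_\infty$ is not almost surely constant, then $F_\infty$ describes the Poisson boundary of $(\extsym{H},\mu)$.
\item If $F_\infty$ is almost surely constant, then $\xi$ describes it.
\end{enumerate}
If $\mu$ is adapted, then the first case occurs and $F_\infty$ is almost surely a bijection.
\end{thm}

A finite first moment implies both finite entropy and $\E|\supp{\sigma_1}|<\infty$. Since $\xi$ is trivial for $H=\Z$, Silva's theorem is a special case. Together with an estimate for recurrent projections, we obtain the following.

\begin{cor}\label{cor: first moment}
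Let $H$ be an infinite finitely generated group, and let $\mu$ be an adapted probability measure on $\extsym{H}$ with a finite first moment. If $S_n$ is recurrent, the Poisson boundary is trivial. If $S_n$ is transient, the Poisson boundary is non-trivial, and it is the space of all permutations of $H$ with the law of $F_\infty$.
\end{cor}

Our main theorem has no moment assumption and gives a necessary and sufficient condition.

\begin{thm}\label{thm: main}
Let $H$ be an infinite countable group. Let $\mu$ be a non-degenerate probability measure on $\extsym{H}$ with finite entropy, whose permutation coordinate stabilizes. The following are equivalent.
\begin{enumerate}
\item $F_\infty$ describes the Poisson boundary of $(\extsym{H},\mu)$.
\item The pair $(F_\infty,\xi)$ describes the Poisson boundary of $(\extsym{H},\mu)$.
\item $F_\infty$ is almost surely surjective.
\end{enumerate}
\end{thm}

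These conditions do not always hold.

\begin{thm}\label{thm: counterexample}
Let $\mu_0$ be a non-degenerate measure satisfying the hypotheses of Theorem \ref{thm: finite support mean}. There is a probability measure $\rho$ of finite entropy, supported on involutions of $\Sym{H}$, such that for $\mu=\frac12(\mu_0+\rho)$ the permutation coordinate stabilizes, but neither $F_\infty$ nor $(F_\infty,\xi)$ describes the Poisson boundary.
\end{thm}

Note that $\mu$ is symmetric whenever $\mu_0$ is. Over $\Z^d$ we determine which moment of the size of the support rules out such examples.

\begin{cor}\label{cor: Zd}
Let $d\ge1$ and $\alpha_d=\min\{1,2/d\}$. Consider non-degenerate probability measures on $\extsym{\Z^d}$ with finite entropy and transient projection to $\Z^d$.
\begin{enumerate}
\item If $\E|\supp{\sigma_1}|^{\alpha_d}<\infty$, then the permutation coordinate stabilizes and $F_\infty$ describes the Poisson boundary.
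\item There is such a measure with $\E|\supp{\sigma_1}|^{\alpha}<\infty$ for all $0<\alpha<\alpha_d$, for which the permutation coordinate stabilizes and $F_\infty$ does not describe the Poisson boundary.
\end{enumerate}
\end{cor}

Apart from \cite{Sil23}, the closest earlier results concern wreath products. Kaimanovich and Vershik \cite{KV83} asked whether the limit lamp configuration describes the Poisson boundary of $\Z/2\Z\wr\Z^d$. This was proved by Erschler \cite{Ers11} for $d\ge5$ and by Lyons and Peres \cite{LP21} for $d\ge3$. Frisch and Silva \cite[Theorem 1.3]{FS23} then showed that on any wreath product of countable groups, finite entropy and stabilization imply that the limit configuration together with $\xi$ describes the Poisson boundary. Theorem \ref{thm: counterexample} shows that the analogous statement for lampshufflers is false. Frisch and Silva also remove $\xi$ under a first moment assumption, and ask whether this is possible without it \cite[Theorem 1.6 and Question 1.7]{FS23}. The equivalence of (1) and (2) in Theorem \ref{thm: main} answers the corresponding question for non-degenerate measures on lampshufflers.

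We use Kaimanovich's conditional entropy criterion \cite{Kai00}. The idea of revealing the base trajectory at multiples of a large time, together with the rare increments, comes from \cite{LP21,FS23}. The use of the limit configuration to recover the base boundary under a moment condition also appears in \cite{FS23}. Our lower bound on entropy follows Erschler's method of isolating independent binary choices \cite{Ers04}, and the construction for Theorem \ref{thm: counterexample} is in the spirit of Kaimanovich's non-Liouville measures on the finitary symmetric group \cite{Kai83}. The remaining ingredients are outlined at the start of Section \ref{sec: proofs}.

A theorem of Chawla and Frisch \cite{CF25} implies that finite entropy cannot be removed from Theorem \ref{thm: main} (Remark \ref{rem: infinite entropy}). We do not know whether it can be removed from Theorem \ref{thm: finite support mean}, and we do not give a model of the Poisson boundary for the measures of Theorem \ref{thm: counterexample}.

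\subsection{Organization}
Sections \ref{sec: groups} and \ref{sec: background} contain preliminaries on lampshufflers and on entropy. In Section \ref{sec: walks} we study the complement of the image of $F_\infty$. Theorems \ref{thm: finite support mean}, \ref{thm: main} and \ref{thm: counterexample} and Corollary \ref{cor: Zd} are proved in Section \ref{sec: proofs}. Section \ref{sec: recurrent} treats recurrent projections and proves Corollary \ref{cor: first moment}.

\section{Lampshufflers as groups of permutations}\label{sec: groups}

Write $G=\extsym{H}$. We denote the identities of $H$ and $G$ by $e$ and $e_G$, and the transposition of $y,y'\in H$ by $(y\ y')$. We regard $H$ and $\Sym{H}$ as subgroups of $G$.

\subsection{Two actions}
Let $\mathcal F(H)$ be the space of injections $H\to H$, with the topology of pointwise convergence. An element $g=(f,x)\in G$ acts on $H$ and on $\mathcal F(H)$ by
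\[
g(y)=f(xy),\qquad (g\cdot\varphi)(y)=g\big(\varphi(x^{-1}y)\big).
\]
The first action is transitive. The second is continuous, and for $f'\in\Sym{H}$ the map $g\cdot f'$ is the permutation coordinate of $g\,(f',x')$. Note that $g\,(y\ y')\,g^{-1}=(g(y)\ g(y'))$.

We picture $\varphi\in\mathcal F(H)$ as an arrangement of labelled tiles, in which the \emph{site} $y$ holds the \emph{tile} $\varphi(y)$.

\subsection{Word length}\label{subsec: word length}
Suppose that $H$ has a finite symmetric generating set $S_H$, with word length $|\cdot|$ and left-invariant metric $d_H$. Then $S_H\cup\{(e\ s): s\in S_H\}$ generates $G$. Right multiplication of $(f,x)$ by a generator either moves $x$ along an edge or exchanges the tiles at the ends of an edge at $x$. Hence, if $(f,x)$ has word length at most $\ell$, then
\[
|x|\le\ell,\qquad |\supp f|\le\sum_{y\in H}d_H(y,f(y))\le2\ell,
\]
and $\supp f$ lies within distance $1$ of a path of length at most $\ell$ starting at $e$ (compare \cite[Lemma 2.3]{Sil23}).

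\section{Background on entropy and Poisson boundaries}\label{sec: background}

\subsection{The Poisson boundary}
In this section $G$ may be any countable group. The \emph{Poisson boundary} of $(G,\mu)$ is the space of ergodic components of the time shift on the space of trajectories $(w_n)$. Its $G$-equivariant quotients are called \emph{$\mu$-boundaries}. We identify a $\mu$-boundary with the random variable $b$ that sends a trajectory to its boundary point. For lampshufflers, $\xi$ is a $\mu$-boundary, and so are $F_\infty$ and $(F_\infty,\xi)$ when the permutation coordinate stabilizes. See \cite{KV83,Kai00} for details.

\subsection{The conditional entropy criterion}
We write $\Ent(\cdot)$ and $\Ent(\cdot\mid\cdot)$ for Shannon entropy and mean conditional entropy. If $\Ent(\mu)<\infty$, the \emph{asymptotic entropy} is $h(\mu)=\lim_n\Ent(w_n)/n=\inf_n\Ent(w_n)/n$.

\begin{thm}[{\cite{Der80}, \cite[Theorem 2.1]{KV83}}]\label{thm: shannon}
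If $\Ent(\mu)<\infty$, then $-\frac1n\log\mu^{*n}(w_n)\to h(\mu)$ almost surely.
\end{thm}

\begin{thm}[{\cite[Theorems 4.5 and 4.6]{Kai00}}]\label{thm: criterion}
Suppose that $\Ent(\mu)<\infty$ and let $b$ be a $\mu$-boundary. Then $\Ent(w_n\mid b)/n$ converges, and the following are equivalent.
\begin{enumerate}
\item $b$ describes the Poisson boundary.
\item $\Ent(w_n\mid b)=o(n)$.
\item For every $\varepsilon>0$ there are $b$-measurable random sets $Q_n\subseteq G$, with $|Q_n|\le e^{\varepsilon n}$ for large $n$, such that $\limsup_n\P(w_n\in Q_n)>0$.
\end{enumerate}
\end{thm}

We will sometimes need $\mu$ to charge prescribed elements. For $t\ge1$, put $\mu_t=(\frac12\delta_{e_G}+\frac12\mu)^{*t}$. If $\mu$ is non-degenerate and has finite entropy, then the same holds for $\mu_t$, and any given element lies in $\supp{\mu_t}$ for large $t$. We realize the $\mu_t$-random walk as $w_{N_n}$, where $N_n$ counts the heads among the first $tn$ tosses of an independent fair coin.

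\begin{lem}\label{lem: sampling}
If $\Ent(\mu)<\infty$ and $b$ is a $\mu$-boundary, then $\Ent(w_{N_n}\mid b)=o(n)$ if and only if $\Ent(w_n\mid b)=o(n)$.
\end{lem}
\begin{proof}
The quantity $\Ent(w_{N_n}\mid b)$ differs by at most $\log(tn+1)$ from
\[
\Ent(w_{N_n}\mid b,N_n)=\sum_m\P(N_n=m)\,\Ent(w_m\mid b).
\]
Hence $\lim_n\Ent(w_{N_n}\mid b)/n=\frac t2\lim_m\Ent(w_m\mid b)/m$.
\end{proof}

\section{Random walks on lampshufflers}\label{sec: walks}

\subsection{Lost tiles}
From now on $G=\extsym{H}$. We have $F_n=F_{n-1}\circ(S_{n-1}\cdot\sigma_n)$, so step $n$ rearranges the tiles on the sites $S_{n-1}\supp{\sigma_n}$. At time $n$, the tile $z$ lies on the site $F_n^{-1}(z)=S_n\,w_n^{-1}(z)$. Its \emph{relative position} $w_n^{-1}(z)$ is a Markov chain on $H$, and step $n$ moves the tile $z$ if and only if $w_{n-1}^{-1}(z)\in\supp{\sigma_n}$.

\begin{defn}
A tile is \emph{lost} if it is moved infinitely many times. We denote the set of lost tiles by $L$.
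\end{defn}

Suppose that the permutation coordinate stabilizes. Then $L=H\setminus F_\infty(H)$. Let $F_\infty^{(n)}$ and $L^{(n)}$ be the limit function and the lost set built from the increments $g_{n+1},g_{n+2},\ldots$. They are copies of $F_\infty$ and $L$, independent of $g_1,\ldots,g_n$, and
\begin{equation}\label{eq: cocycle}
F_\infty=w_n\cdot F_\infty^{(n)},\qquad L=w_n\big(L^{(n)}\big).
\end{equation}

\begin{lem}\label{lem: dichotomy}
Suppose that the permutation coordinate stabilizes. Then either $L$ is almost surely infinite, or it is almost surely equal to a fixed finite set that is invariant under $\supp\mu$. If $\mu$ is adapted, this finite set is empty.
\end{lem}
\begin{proof}
For finite $A\subseteq H$ put $m(A)=\P(L=A)$, and suppose that $m$ is not identically zero. As $m$ is summable, it attains its maximum at some $A$. By \eqref{eq: cocycle},
\[
m(w_n^{-1}(A))=\P(L=A\mid g_1,\ldots,g_n).
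\]
This variable has mean $m(A)$ and is at most $m(A)$, so it equals $m(A)$ almost surely. It also converges to $\one_{\{L=A\}}$. Thus $m(A)=1$, and $g^{-1}(A)=A$ for all $g\in\supp\mu$. The last assertion holds because $G$ acts transitively on the infinite set $H$.
\end{proof}

\subsection{The Green function of the base walk}
For $x\in H$, $A\subseteq H$ and $k\ge0$, define
\[
\Gamma(x)=\sum_{n\ge0}\P(S_n=x),\qquad \Gamma(A)=\sum_{x\in A}\Gamma(x),\qquad M(k)=\sup_{|A|\le k}\Gamma(A).
\]
If $S_n$ is transient, then $\Gamma\le\Gamma(e)<\infty$, so that $M(k)\le k\,\Gamma(e)$. Put $q(z)=\P(z\in\supp{\sigma_1})$. The expected number of steps that change the tile on the site $y$ is
\begin{equation}\label{eq: v}
v(y)\coloneqq\sum_{n\ge0}\E\, q(S_n^{-1}y)=\sum_{z\in H}\Gamma(yz^{-1})q(z)=\E\,\Gamma\big(y\,\supp{\sigma_1}^{-1}\big).
\end{equation}
If $v$ is finite everywhere, the permutation coordinate stabilizes.

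We say that a function on $H$ \emph{vanishes at infinity} if it tends to $0$ along every sequence of distinct elements.

\begin{lem}\label{lem: gradient}
Suppose that $S_n$ is transient, and let $H_0$ be the subgroup generated by $\supp{\bmu}$. For every $s\in H_0$, the function $x\mapsto\Gamma(xs)-\Gamma(x)$ vanishes at infinity.
\end{lem}
\begin{proof}
For $0<r<1$, the function $\Gamma_r=\sum_n r^n\bmu^{*n}$ is summable and satisfies $\Gamma_r(x)\le\one_{\{x=e\}}+\sum_s\bmu(s)\Gamma_r(xs^{-1})$. Multiplying by $\Gamma_r(x)$ and summing over $x$, we get
\[
\frac12\sum_{s,x}\bmu(s)\big(\Gamma_r(x)-\Gamma_r(xs^{-1})\big)^2=\sum_x\Gamma_r(x)^2-\sum_{s,x}\bmu(s)\Gamma_r(x)\Gamma_r(xs^{-1})\le\Gamma(e).
\]
Let $r\to1$. By Fatou's lemma, $x\mapsto\Gamma(x)-\Gamma(xs^{-1})$ is square-summable for every $s\in\supp{\bmu}$. This suffices, because the elements $s$ that satisfy the conclusion form a subgroup.
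\end{proof}

\begin{lem}\label{lem: log}
If $\Ent(\bmu)<\infty$ and $h(\bmu)>0$, then there is $C$ such that $M(k)\le C\log(2k)$ for all $k\ge1$. In particular, $S_n$ is transient.
\end{lem}
\begin{proof}
Write $h=h(\bmu)$. By Theorem \ref{thm: shannon} there is $m_0$ such that, with probability at least $3/4$, we have $\bmu^{*n}(S_n)\le e^{-hn/2}$ for all $n\ge m_0$. For $|A|\le k$ and $m\ge m_0$ it follows that
\[
\P(S_n\in A\text{ for some }n\ge m)\le\frac14+k\sum_{n\ge m}e^{-hn/2}.
\]
The right-hand side is at most $1/2$ for some $m=O(\log(2k))$. Let $M_N=\sup_{|A|\le k}\sum_{n\le N}\P(S_n\in A)$, which is finite. The strong Markov property at the first $n\ge m$ with $S_n\in A$ gives $M_N\le m+M_N/2$. Hence $M_N\le2m$ for every $N$.
\end{proof}

\subsection{Measures that lose finitely many tiles}
Tiles can be lost even when $\mu$ is finitely supported \cite[Example 4.2]{Sil23}. The next proposition shows that a moment condition leaves room for only finitely many. It applies in particular when $S_n$ is transient and $\E|\supp{\sigma_1}|<\infty$.

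\begin{prop}\label{prop: finitely many}
Suppose that $S_n$ is transient and that $\E\, M(|\supp{\sigma_1}|)<\infty$. Then the permutation coordinate stabilizes and $L$ is almost surely finite.
\end{prop}
\begin{proof}
Stabilization follows from \eqref{eq: v}. Let $u(y)=\P(y\in L)$. It is enough to show that $u$ vanishes at infinity. Indeed, by \eqref{eq: cocycle},
\[
u(w_n^{-1}(y))=\P(y\in L\mid g_1,\ldots,g_n)\longrightarrow\one_{\{y\in L\}}\quad\text{almost surely}.
\]
So each finite subset of $L$ is, for large $n$, mapped injectively by $w_n^{-1}$ into $\{u>1/2\}$. This gives $|L|\le|\{u>1/2\}|$.

A lost tile must leave its initial site, so $u\le v$. If $\Gamma$ vanishes at infinity, then so does $v$, by the last expression in \eqref{eq: v} and dominated convergence. We may therefore assume that there are distinct $x_k\in H_0$ with $\Gamma(x_k)\to c>0$. Then $M(k)\ge ck$, and so $\sum_zq(z)=\E|\supp{\sigma_1}|<\infty$.

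By \eqref{eq: cocycle} we have $u(y)=\E\, u(X_1^{-1}\sigma_1^{-1}(y))$. Define
\[
\phi(y)\coloneqq u(y)-\E\, u(X_1^{-1}y)=\E\big[u(X_1^{-1}\sigma_1^{-1}(y))-u(X_1^{-1}y)\big].
\]
The expression in brackets is bounded in absolute value by $\one_{\{y\in\supp{\sigma_1}\}}$. Its sum over $y$ is zero, since $\sigma_1$ permutes its support. Hence $|\phi|\le q$ and $\sum_y\phi(y)=0$. Telescoping gives
\[
u(y)-\E\, u(S_n^{-1}y)=\sum_{k<n}\E\,\phi(S_k^{-1}y).
\]
Moreover, $\E\, u(S_n^{-1}y)\le\E\, v(S_n^{-1}y)=\sum_{k\ge n}\E\, q(S_k^{-1}y)$, which tends to $0$. Therefore
\[
u(y)=\sum_{z\in H}\Gamma(yz^{-1})\phi(z).
\]
Choose representatives $z_i$ for the cosets $H_0z_i$ and put $m_i=\sum_{z\in H_0z_i}\phi(z)$. By Lemma \ref{lem: gradient} and dominated convergence,
\begin{equation}\label{eq: asymptotic u}
u(y)-\sum_im_i\,\Gamma(yz_i^{-1})\quad\text{vanishes at infinity}.
\end{equation}
Take $y=x_kz_i$. Since $\Gamma$ is zero outside $H_0$, we obtain $u(x_kz_i)\to c\,m_i$, so $m_i\ge0$ for every $i$. But $\sum_im_i=0$. Thus all $m_i$ are zero, and \eqref{eq: asymptotic u} shows that $u$ vanishes at infinity.
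\end{proof}

\subsection{Measures that lose infinitely many tiles}
We now add rare involutions which pass a tile along a sequence of finite sets $I_1,I_2,\ldots$ of relative positions. The sets are placed so that each fixed site is affected only finitely many times.

\begin{prop}\label{prop: ladder}
Let $\mu_0$ be as in Theorem \ref{thm: counterexample}. There is a probability measure $\rho$ of finite entropy, supported on involutions of $\Sym{H}$, such that for $\mu=\frac12(\mu_0+\rho)$ the permutation coordinate stabilizes and $L$ is almost surely infinite.
\end{prop}
\begin{proof}
For any choice of $\rho$, the projection of $\mu$ is $\bmu=\frac12(\bmu_0+\delta_e)$, which is transient and non-degenerate. Let $\Gamma$ be its Green function. The probability of visiting $z$ and later returning to $e$ is $\Gamma(z)\Gamma(z^{-1})/\Gamma(e)^2$. It vanishes at infinity, since only finitely many points are visited before the last visit to $e$. So there are distinct $z_k\in H$ with $\Gamma(z_k^{-1})\to0$. For all $l,m$ we have $\Gamma(x)\ge\bmu^{*l}(y^{-1})\,\Gamma(yxy')\,\bmu^{*m}(y'^{-1})$. By non-degeneracy, it follows that
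\begin{equation}\label{eq: far away}
\Gamma\big(y(Az_k)^{-1}\big)\xrightarrow[k\to\infty]{}0\quad\text{for every $y\in H$ and every finite $A\subseteq H$}.
\end{equation}

\emph{Construction.} For $i\ge1$ let $p_i=c\,2^{-i^3}$, with $c$ chosen so that $\sum_ip_i=1/2$. Define the integers
\[
m_i=2^ip_i/p_{i+1},\qquad T_i=\lceil2^i/p_i\rceil,
\]
and choose finite sets $B_i\ni e$ such that
\begin{equation}\label{eq: confinement}
\P\big(S_n^{-1}\in B_i\text{ for all }n\le T_i\big)\ge1-2^{-i}.
\end{equation}
Enumerate $H=\{y_1,y_2,\ldots\}$. Let $q_0(y)=\mu_0\{(f,x):y\in\supp f\}$, which is a summable function of $y$. We choose inductively finite sets $D_i$, and put $I_i=B_iD_i$, so that
\begin{enumerate}
\item[(a)] $|D_1|=1$ and $|D_{i+1}|=m_i|I_i|$;
\item[(b)] the sets $I_i$ are pairwise disjoint, and $q_0\le2^{-i}p_i$ on $I_i$;
\item[(c)] $\Gamma(y_jI_i^{-1})\le1$ for $j\le i$.
\end{enumerate}
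To do so, take any set $D$ of the required size and let $D_i=Dz_k$ with $k$ large. Condition (b) only asks that $I_i$ avoid a finite set, and (c) follows from \eqref{eq: far away}.

Split $D_{i+1}$ into $m_i$ parts of size $|I_i|$. Let $\rho_{i,l}$ be an involution that exchanges $I_i$ with the $l$-th part and fixes all other points. Define
\[
\rho=\sum_{i\ge1}\sum_{l=1}^{m_i}\frac{2p_i}{m_i}\,\delta_{\rho_{i,l}}.
\]
This measure has finite entropy, because $\log(m_i/p_i)=O(i^3)$.

\emph{Stabilization.} By \eqref{eq: v} and (c), for every $y\in H$,
\[
v(y)\le\Gamma(e)\sum_zq_0(z)+\sum_ip_i\big(\Gamma(yI_i^{-1})+\Gamma(yI_{i+1}^{-1})\big)<\infty.
\]

\emph{Lost tiles.} Fix $i\ge3$ and a tile $y\in D_i$. For $1\le n\le T_i$, let $A_n$ be the event that the first $n-1$ steps do not move this tile and that $S_k^{-1}\in B_i$ for all $k<n$. On $A_n$, its relative position at time $n-1$ is $S_{n-1}^{-1}y\in I_i$.

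Condition on the first $n-1$ steps and suppose that $A_n$ holds. With probability $p_i$, step $n$ is drawn from the involutions $\rho_{i,l}$. It then moves the tile to a relative position in $D_{i+1}$, and we call this a \emph{success}. Otherwise the tile can be moved only by a step drawn from $\mu_0$, or by at most one of the involutions $\rho_{i-1,l}$. This has probability at most
\[
2^{-i}p_i+p_{i-1}/m_{i-1}=3\cdot2^{-i}p_i.
\]
Successes at different times are disjoint events, so $p_i\sum_{n\le T_i}\P(A_n)\le1$. Hence the probability that, for some $n$, the event $A_n$ holds and step $n$ moves the tile without success is at most $3\cdot2^{-i}$. As the events $A_n$ decrease, we also get $\P(A_{T_i})\le1/(p_iT_i)\le2^{-i}$. Together with \eqref{eq: confinement}, this shows that a success occurs with probability at least $1-5\cdot2^{-i}$.

By the strong Markov property, a tile in $D_3$ is lost with probability at least $\prod_{i\ge3}(1-5\cdot2^{-i})>0$. Lemma \ref{lem: dichotomy} now implies that $L$ is almost surely infinite.
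\end{proof}

\section{Proofs of the main theorems}\label{sec: proofs}

There are three steps. First we recover $w_n$ from $F_\infty$ and $S_n$, at the cost of $o(n)$ entropy. The difficulty is that a tile that has not yet come to rest may have travelled far, so that naming it may be expensive. We instead reveal the increments that acted on such tiles. If only finitely many tiles are lost, there are $o(n)$ of these increments.

Next we show that $F_\infty$ locates $S_n$, with probability bounded below, among polynomially many candidates. Without a moment condition the support of $F_\infty$ is of no help. We use the pairs of sites at which exchanging the two tiles would not make $F_\infty$ less likely. Each such pair carries a definite amount of entropy, so $\Ent(\mu)$ bounds how many there can be.

Finally, if infinitely many tiles are lost, then a positive proportion of the steps may exchange two lost tiles. These choices are recorded by $w_n$ but not by $F_\infty$.

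\subsection{Recovering the permutation coordinate}

\begin{prop}\label{prop: reconstruction}
Suppose that $\Ent(\mu)<\infty$, that the permutation coordinate stabilizes, and that $L$ is almost surely finite. Then $\Ent(w_n\mid F_\infty,S_n)=o(n)$.
\end{prop}
\begin{proof}
We first prove that
\begin{equation}\label{eq: given trajectory}
\Ent(w_n\mid F_\infty,S_1,\ldots,S_n)=o(n).
\end{equation}
By Lemma \ref{lem: dichotomy}, $L$ is a fixed finite set and $w_n(L)=L$. Let $\varepsilon>0$. For a finite set $R\subseteq\Sym{H}$, put $\sigma_j'=\sigma_j$ if $\sigma_j\notin R$, and $\sigma'_j=*$ otherwise. Since $\Ent(\sigma_1)<\infty$, we can choose $R$ so that $\Ent(\sigma_j')<\varepsilon$. Let $K$ be the union of the supports of the elements of $R$.

At time $j-1$, the sites $S_{j-1}K$ hold the tiles $w_{j-1}(K)$. Call $j\le n$ \emph{pending} if some tile in $w_{j-1}(K)\setminus L=w_{j-1}(K\setminus L)$ is moved after time $n$. At time $m\ge j-1$, the relative position of the tile $w_{j-1}(a)$ is $(g_j\cdots g_m)^{-1}(a)$. Therefore
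\[
\P(j\text{ is pending})\le\gamma_{n-j+1},\qquad\text{where }\gamma_m=\sum_{a\in K\setminus L}\P(a\text{ is moved after time }m).
\]
The tiles of $K\setminus L$ are not lost, so $\gamma_m\to0$. Put $\sigma_j''=\sigma_j$ if $\sigma_j\in R$ and $j$ is pending, and $\sigma''_j=*$ otherwise. This variable takes at most $|R|+1$ values, and differs from $*$ with probability at most $\gamma_{n-j+1}$. Thus $\sum_{j\le n}\Ent(\sigma_j'')=o(n)$, and
\[
W=\big((\sigma'_j)_{j\le n},\ (\sigma''_j)_{j\le n},\ w_n|_L\big)\quad\text{satisfies}\quad\Ent(W)\le\varepsilon n+o(n).
\]

We claim that $W$, $F_\infty$ and $S_1,\ldots,S_n$ determine $F_n$. Call $j$ \emph{hidden} if $\sigma_j'=\sigma_j''=*$, and write $\pi_j=S_{j-1}\cdot\sigma_j$. If $j$ is not hidden, then $\pi_j$ is known. If $j$ is hidden, then $j$ is not pending and $\pi_j$ is supported in $S_{j-1}K$.

Fix a site $y$ and let $z=F_n(y)=w_n(S_n^{-1}y)$. If $y\in S_nL$, then $z$ is given by $w_n|_L$. Otherwise $z\notin L$. Define $y_n=y$ and $y_{j-1}=\pi_j(y_j)$, so that $F_j(y_j)=z$ for all $j\le n$, and $y_0=z$. We can compute $y_{j-1}$ from $y_j$ unless $j$ is hidden and $y_j\in S_{j-1}K$, and we can tell when this happens. If it never happens, we find $z=y_0$. If it happens at $j$, then $y_{j-1}\in S_{j-1}K$ as well, so $z\in w_{j-1}(K)\setminus L$. Since $j$ is not pending, the tile $z$ is not moved after time $n$, and $z=F_\infty(y)$. This proves the claim. As $\varepsilon$ is arbitrary, \eqref{eq: given trajectory} follows.

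Now fix $t\ge1$. The measure $\mu^{*t}$ satisfies the hypotheses, with the same $F_\infty$. Applying \eqref{eq: given trajectory} to it gives
\begin{align*}
\Ent(w_{nt}\mid F_\infty,S_{nt})&\le\Ent(S_t,S_{2t},\ldots,S_{nt}\mid S_{nt})+o(n)\\
&=n\,\Ent(S_t)-\Ent(S_{nt})+o(n)\le n\big(\Ent(S_t)-t\,h(\bmu)\big)+o(n).
\end{align*}
For $0\le r<t$, revealing the last $r$ increments shows that
\[
\Ent(w_{nt+r}\mid F_\infty,S_{nt+r})\le\Ent(w_{nt}\mid F_\infty,S_{nt})+r\,\Ent(\mu).
\]
Thus $\limsup_n\frac1n\Ent(w_n\mid F_\infty,S_n)\le\Ent(S_t)/t-h(\bmu)$, and we let $t\to\infty$.
\end{proof}

\subsection{Recovering the position in the base group}

\begin{defn}
A \emph{marker set} is an $F_\infty$-measurable random set $\Sigma\subseteq H$ such that
\begin{enumerate}
\item[(M1)] $\inf_n\P(S_n\in\Sigma)>0$, and
\item[(M2)] there is $C$ such that $\E|\Sigma\cap K|\le C\,M(|K|)$ for every finite $K\subseteq H$.
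\end{enumerate}
\end{defn}

\begin{lem}\label{lem: markers suffice}
Assume the hypotheses of Proposition \ref{prop: reconstruction}. If $h(\bmu)=0$, or if a marker set exists, then $F_\infty$ describes the Poisson boundary.
\end{lem}
\begin{proof}
Let $h=h(\bmu)$. If $h=0$, then $\Ent(w_n\mid F_\infty)\le\Ent(S_n)+\Ent(w_n\mid F_\infty,S_n)=o(n)$ and Theorem \ref{thm: criterion} applies.

Suppose that $h>0$ and let $\Sigma$ be a marker set. The set $K_n=\{x:\bmu^{*n}(x)\ge e^{-2hn}\}$ has at most $e^{2hn}$ elements, and $\P(S_n\in K_n)\to1$ by Theorem \ref{thm: shannon}. By (M2) and Lemma \ref{lem: log} we have $\E|\Sigma\cap K_n|=O(n)$. Hence $\P(|\Sigma\cap K_n|\le n^2)\to1$.

Let $\varepsilon>0$. Fix a version of the conditional law of $w_n$ given $(F_\infty,S_n)$, and set
\[
Q_n(x)=\{g\in G:\P(w_n=g\mid F_\infty,S_n=x)\ge e^{-\varepsilon n}\}.
\]
Then $|Q_n(x)|\le e^{\varepsilon n}$. By Markov's inequality and Proposition \ref{prop: reconstruction},
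\[
\P(w_n\notin Q_n(S_n))\le\frac{\Ent(w_n\mid F_\infty,S_n)}{\varepsilon n}\longrightarrow0.
\]
Let $Q_n=\bigcup_{x\in\Sigma\cap K_n}Q_n(x)$ if $|\Sigma\cap K_n|\le n^2$, and $Q_n=\varnothing$ otherwise. This set is $F_\infty$-measurable and has at most $n^2e^{\varepsilon n}$ elements. By (M1), $\liminf_n\P(w_n\in Q_n)>0$. We conclude with Theorem \ref{thm: criterion}.
\end{proof}

\begin{lem}\label{lem: support marker}
Suppose that $S_n$ is transient, that $\E|\supp{\sigma_1}|<\infty$, and that $F_\infty$ is not almost surely constant. Then a marker set exists.
\end{lem}
\begin{proof}
Choose $a\in H$ such that $F_\infty(a)$ is not almost surely constant, and let $\Sigma=\{x:F_\infty(xa)\ne xa\}$. By \eqref{eq: cocycle}, $S_n\notin\Sigma$ if and only if $F_\infty^{(n)}(a)=w_n^{-1}(S_na)$. The two sides are independent, so this has probability at most $\max_z\P(F_\infty(a)=z)<1$. This is (M1). For (M2), Equation \eqref{eq: v} gives
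\[
\E|\Sigma\cap K|\le\sum_{x\in K}v(xa)=\sum_zq(z)\,\Gamma(Kaz^{-1})\le\E|\supp{\sigma_1}|\cdot M(|K|).\qedhere
\]
\end{proof}

The second construction needs no moment condition.

\begin{prop}\label{prop: soft marker}
Suppose that $\Ent(\mu)<\infty$, that $S_n$ is transient and that the permutation coordinate stabilizes. Let $a\ne b$ and $a'\neq b'$ be elements of $H$ with $\P(F_\infty(a)=a',F_\infty(b)=b')>0$. If $\mu$ charges both $e_G$ and $\tau=(a'\ b')$, then a marker set exists.
\end{prop}
\begin{proof}
Let $\lambda$ be the law of $F_\infty$. For $x\in H$, define an involution of $\mathcal F(H)$ by $\theta_x\varphi=\varphi\circ(xa\ \,xb)$. Let $r_x:\mathcal F(H)\to[0,1]$ be the density of $\lambda$ with respect to $\lambda+(\theta_x)_*\lambda$. We have $r_x+r_x\circ\theta_x=1$ almost everywhere. Replacing $r_x$ by $\frac12(r_x+1-r_x\circ\theta_x)$, we may assume that this identity holds everywhere. We will show that
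\[
\Sigma=\{x\in H:r_x(F_\infty)\le1/2\}
\]
is a marker set.

\emph{Proof of (M1).} Condition on all increments except $g_{n+1}$, and suppose that $F_\infty^{(n+1)}$ maps $a$ to $a'$ and $b$ to $b'$. Put $\varphi=w_n\cdot F_\infty^{(n+1)}$. If $g_{n+1}=e_G$, then $F_\infty=\varphi$. If $g_{n+1}=\tau$, then
\[
F_\infty=w_n\cdot\big(F_\infty^{(n+1)}\circ(a\ b)\big)=\theta_{S_n}\varphi.
\]
At least one of $r_{S_n}(\varphi)$ and $r_{S_n}(\theta_{S_n}\varphi)$ is at most $1/2$. Hence
\[
\P(S_n\in\Sigma)\ge\min\{\mu(e_G),\mu(\tau)\}\cdot\P(F_\infty(a)=a',F_\infty(b)=b').
\]

\emph{Proof of (M2).} Fix any total order on the set $H$, and let $\beta_x(\varphi)=\one_{\{\varphi(xa)<\varphi(xb)\}}$. This bit distinguishes $\varphi$ from $\theta_x\varphi$. Let $\mathcal I_x$ be the $\sigma$-algebra of $\theta_x$-invariant Borel sets. The conditional measure of $\lambda$ on an orbit $\{\varphi,\theta_x\varphi\}$ gives mass $r_x(\varphi)$ to $\varphi$. So, computing entropy with respect to $\lambda$,
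\begin{equation}\label{eq: eta}
\eta(x)\coloneqq\Ent(\beta_x\mid\mathcal I_x)=-\int\log r_x\,d\lambda\ \ge\ \P(x\in\Sigma)\log2.
\end{equation}

Fix a non-empty finite set $K\subseteq H$, an integer $N$, and a deterministic set $\Omega\subseteq\{1,\ldots,N\}\times K$. Write $B_{j,x}=\beta_x(F_\infty^{(j)})$. Let $\Ent_\Omega$ be the joint entropy of $g_1,\ldots,g_N$ and the bits $B_{j,x}$ with $(j,x)\in\Omega$. We estimate it in two ways.

The bit $\beta_x(F_\infty)$ is a function of the increments, so $\Ent(\beta_x(F_\infty)\mid g_1,\ldots,g_m)\to0$ as $m\to\infty$. Therefore
\begin{equation}\label{eq: upper}
\Ent_\Omega\le N\,\Ent(\mu)+\sum_{j=1}^N\sum_{x\in K}\Ent(B_{j,x}\mid g_{j+1},\ldots,g_N)=N\,\Ent(\mu)+o(N),
\end{equation}
where the error term does not depend on $\Omega$.

Call $(j,x)\in\Omega$ \emph{isolated} if
\[
S_jx\{a,b\}\cap S_ix'\{a,b\}=\varnothing\quad\text{for all }(i,x')\in\Omega\setminus\{(j,x)\}\text{ with }i\le j.
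\]
This event depends only on $g_1,\ldots,g_j$. Given these increments, $F_\infty^{(j)}$ has law $\lambda$, and for $i\le j$ we have
\[
F_\infty^{(i)}(y)=(w_i^{-1}w_j)\big(F_\infty^{(j)}(S_j^{-1}S_iy)\big).
\]
Thus $B_{i,x'}$ is then a function of the values of $F_\infty^{(j)}$ on $S_j^{-1}S_ix'\{a,b\}$. If $(j,x)$ is isolated, all the other bits $B_{i,x'}$ with $(i,x')\in\Omega$ and $i\le j$ are consequently $\mathcal I_x$-measurable functions of $F_\infty^{(j)}$. Expand $\Ent_\Omega$ by the chain rule in the following order: $g_1$, the bits with $j=1$, then $g_2$, the bits with $j=2$, and so on. Keeping only the terms of the bits, we obtain
\begin{equation}\label{eq: lower}
\Ent_\Omega\ge\sum_{(j,x)\in\Omega}\eta(x)\,\P\big((j,x)\text{ is isolated}\big).
\end{equation}

Now choose $\Omega$ at random, independently of the walk, by including each pair independently with probability $p=1/(8M(|K|))$. Given that $(j,x)\in\Omega$, the probability that it is not isolated is at most
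\[
p\sum_{c,c'\in\{a,b\}}\ \sum_{i\le j}\P\big(S_i^{-1}S_j\in Kc'(xc)^{-1}\big)\le4p\,M(|K|)=\frac12.
\]
Averaging \eqref{eq: upper} and \eqref{eq: lower} over $\Omega$ gives $\frac12pN\sum_{x\in K}\eta(x)\le N\,\Ent(\mu)+o(N)$. Letting $N\to\infty$, we get
\[
\sum_{x\in K}\eta(x)\le16\,\Ent(\mu)\,M(|K|).
\]
By \eqref{eq: eta}, this implies (M2).
\end{proof}

\subsection{The entropy carried by lost tiles}

\begin{prop}\label{prop: converse}
Suppose that $\mu$ is non-degenerate and has finite entropy, and that the permutation coordinate stabilizes. Let $a\ne b$ satisfy $\P(a,b\in L)>0$, and suppose that $\mu$ charges both $e_G$ and $\tau=(a\ b)$. Then there is $\kappa>0$ such that $\Ent\big(w_n\mid F_\infty,(S_m)_{m\ge1}\big)\ge\kappa n$ for all $n$.
\end{prop}
\begin{proof}
The Markov chain of relative positions is irreducible, because $\mu$ is non-degenerate. Suppose that it were recurrent. Then, almost surely, for every tile $z$ there would be infinitely many $j$ with $w_{j-1}^{-1}(z)=a$ and $g_j=\tau$. Every tile would be lost, which is impossible since $F_\infty(H)\ne\varnothing$. So the chain is transient.

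Let $p=\min\{\mu(e_G),\mu(\tau)\}$ and write $\mu=\frac p2(\delta_{e_G}+\delta_\tau)+(1-p)\mu'$. Take independent variables $c_j,\epsilon_j$, $j\ge1$, where $\epsilon_j$ is uniform on $\{0,1\}$, and $c_j$ equals a symbol $\star$ with probability $p$ and is otherwise drawn from $\mu'$. We realize the increments as $g_j=\tau^{\epsilon_j}$ if $c_j=\star$, and $g_j=c_j$ otherwise.

Let $\mathcal E$ be the event that the tiles $a$ and $b$ are lost and that
\[
w_{j-1}^{-1}(\{a,b\})\cap\{a,b\}=\varnothing\quad\text{for every $j\ge1$ with }c_j=\star.
\]
By transience, this intersection is non-empty for only finitely many $j\geq 1$. Given all the increments, the events $\{c_j=\star\}$ are independent and have probability at most $1/2$. Hence $\P(\mathcal E)>0$. Moreover, $\mathcal E$ depends only on the sequence $(c_j)$. Indeed, suppose that it holds for one choice of the bits $\epsilon_j$. By induction on $j$, every other choice gives the same relative positions $w_j^{-1}(a)$ and $w_j^{-1}(b)$, and the same steps move these two tiles.

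Fix $n$ and let
\[
J=\{j\le n: c_j=\star\text{ and the sequence }(c_{j+1},c_{j+2},\ldots)\text{ satisfies }\mathcal E\}.
\]
Then $\E|J|=np\,\P(\mathcal E)$. Let $\mathcal G$ be the $\sigma$-algebra generated by $(c_j)_{j\ge1}$ and the bits $\epsilon_j$ with $j\notin J$. Given $\mathcal G$, the bits $(\epsilon_j)_{j\in J}$ are independent and uniform. Let $w^0_m=(F^0_m,S_m)$ be the trajectory obtained by setting them to $0$. It is $\mathcal G$-measurable.

For $j\in J$, put $P_j=w_j^0(\{a,b\})=w^0_{j-1}(\{a,b\})$, and let $t_j=w_j^0\,\tau\,(w_j^0)^{-1}$ be the transposition of $P_j$. Apply the definition of $\mathcal E$ to the increments of $w^0$ after time $j$. It shows that the two tiles of $P_j$ are lost along $w^0$, and that $P_j\cap P_{j'}=\varnothing$ for every $j'\in J$ with $j'>j$. For all $m\ge n$ we have
\[
w_m=t\,w_m^0,\qquad\text{where }t=\prod_{j\in J}t_j^{\epsilon_j}.
\]
The transpositions $t_j$ are disjoint, so given $\mathcal G$ the element $w_n$ is uniform on a set of size $2^{|J|}$. On the other hand, $F_m^0=t^{-1}\circ F_m$ converges to an injection $F^0_\infty$ whose image avoids every $P_j$. Hence $F_\infty=t\circ F^0_\infty=F^0_\infty$ is $\mathcal G$-measurable, as is $(S_m)_m$. We conclude that
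\[
\Ent\big(w_n\mid F_\infty,(S_m)_{m\ge1}\big)\ge\Ent(w_n\mid\mathcal G)=np\,\P(\mathcal E)\log2.\qedhere
\]
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm: finite support mean}]
By Proposition \ref{prop: finitely many}, the hypotheses of Proposition \ref{prop: reconstruction} hold. If $F_\infty$ is not constant, apply Lemmas \ref{lem: support marker} and \ref{lem: markers suffice}. If $F_\infty$ is constant, then $\Ent(w_n\mid S_n)=o(n)$. Theorem \ref{thm: criterion} for $(H,\bmu)$ gives $\Ent(S_n\mid\xi)=o(n)$. Hence $\Ent(w_n\mid\xi)=o(n)$, and $\xi$ describes the Poisson boundary.

Suppose that $\mu$ is adapted. Then $L=\varnothing$ by Lemma \ref{lem: dichotomy}. If $F_\infty$ were a constant $\varphi$, then by \eqref{eq: cocycle} it would be fixed by $\supp\mu$, and so by $G$. But $\varphi$ is not fixed by a transposition that moves $\varphi(e)$.
\end{proof}

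\begin{proof}[Proof of Theorem \ref{thm: main}]
Clearly (1) implies (2). For the other implications we use the $\mu_t$-random walk $w_{N_n}$ of Lemma \ref{lem: sampling}. It has the same limit function $F_\infty$, and hence the same set $L=H\setminus F_\infty(H)$.

Suppose that (3) fails. By Lemma \ref{lem: dichotomy}, $L$ is almost surely infinite, so $\P(a,b\in L)>0$ for some $a\ne b$. For large $t$, Proposition \ref{prop: converse} applies to $\mu_t$. Every bounded function of $\xi$ is the almost sure limit of $f(S_n)$ for some bounded harmonic function $f$, so $\xi$ is a function of $(S_{N_m})_m$. It follows that $\Ent(w_{N_n}\mid F_\infty,\xi)\ge\kappa n$. By Lemma \ref{lem: sampling} and Theorem \ref{thm: criterion}, (2) fails.

Suppose that (3) holds. Choose $a\ne b$ and $a',b'$ with $\P(F_\infty(a)=a',F_\infty(b)=b')>0$, and take $t$ such that $\mu_t$ charges $(a'\ b')$. If the projection of $\mu_t$ has positive asymptotic entropy, then it is transient, and Proposition \ref{prop: soft marker} provides a marker set. In either case Lemma \ref{lem: markers suffice} shows that $F_\infty$ describes the Poisson boundary of $\mu_t$. By Theorem \ref{thm: criterion} and Lemma \ref{lem: sampling}, the same is true for $\mu$.
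\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
The measure $\mu$ of Proposition \ref{prop: ladder} is non-degenerate and has finite entropy, and its limit function is not surjective. Apply Theorem \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Zd}]
(1) We claim that $M(k)=O(k^{\alpha_d})$. For $d\le2$ this follows from transience. Let $d\ge3$. The measure $\frac12(\delta_0+\bmu)$ has Green function $2\Gamma$. Its support contains $0$ and generates $\Z^d$, so its Fourier transform has modulus at most $1-c|\theta|^2$ on $[-\pi,\pi]^d$, for some $c>0$. By Fourier inversion its $n$-th convolution power is bounded by $Cn^{-d/2}$. Hence
\[
M(k)\le1+\sum_{n\ge1}\min\{1,Ckn^{-d/2}\}=O(k^{2/d}).
\]
Now Proposition \ref{prop: finitely many} and Lemma \ref{lem: dichotomy} give stabilization and $L=\varnothing$, so Theorem \ref{thm: main} applies.

(2) Let $\mu_0$ be the average of the uniform measure on the standard transpositions and the following measure $\nu$ on $\Z^d$. For $d=1$ take $\nu(1)=2/3$ and $\nu(-1)=1/3$. For $d\ge3$ take the simple random walk. For $d=2$ take $\nu(x)$ proportional to $(1+|x|)^{-4}\log(2+|x|)$, with $|x|$ the Euclidean norm. In this last case, for small $\theta$,
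\[
1-\hat\nu(\theta)\ge c\sum_{|x|\le1/|\theta|}\langle\theta,x\rangle^2\nu(x)\ge c'|\theta|^2\log^2(1/|\theta|).
\]
Thus $1/(1-\hat\nu)$ is integrable on $[-\pi,\pi]^2$, and $\nu$ is transient by the Chung--Fuchs criterion. So $\mu_0$ satisfies the hypotheses of Theorem \ref{thm: counterexample} in all three cases.

We run the construction of Proposition \ref{prop: ladder}, where $T_i=2^{i^3+O(i)}$. For $d=1$ take $B_i=[-T_i,T_i]$. For $d\ge2$, truncating the steps at length $R\ge2$ and applying Kolmogorov's maximal inequality gives
\[
\P\big(\max_{n\le T}|S_n|>R\big)\le C\,TR^{-2}\log^2R.
\]
So \eqref{eq: confinement} holds for a cube $B_i$ of side $O(2^iT_i^{1/2})$. In all cases $|B_i|\le2^{\omega i^3+O(i)}$, where $\omega=1/\alpha_d\ge1$.

The shape of $D_i$ was arbitrary, so we may take it inside a cube with at most $2^d|D_i|$ points. Then $|I_i|\le C(|B_i|+|D_i|)$, with $C$ depending only on $d$. Since $|D_{i+1}|=m_i|I_i|$, we get
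\[
p_{i+1}|I_{i+1}|\le2^{(\omega-1)(i+1)^3+O(i)}+C\,2^i\,p_i|I_i|.
\]
Iterating gives $p_i|I_i|\le2^{(\omega-1)i^3+O(i^2)}$, that is, $|I_i|\le2^{\omega i^3+O(i^2)}$. The support of $\rho_{i,l}$ has size $2|I_i|$, and $\sum_ip_i|I_i|^\alpha<\infty$ whenever $\alpha\omega<1$. By Theorem \ref{thm: main}, the resulting measure $\mu$ has the required properties.
\end{proof}

\begin{rem}
Let $H$ be non-amenable, and let $\mu$ be non-degenerate with finite entropy. Then $h(\bmu)>0$ \cite{KV83}. By Lemma \ref{lem: log} and the argument of part (1), the condition $\E\log(1+|\supp{\sigma_1}|)<\infty$ already implies that $F_\infty$ exists and describes the Poisson boundary.
\end{rem}

\begin{rem}\label{rem: infinite entropy}
Chawla and Frisch \cite[Theorem 1.4]{CF25} prove the following. If $\mu$ is a non-degenerate measure on a countable group with an ICC quotient, then stopping the $\mu$-random walk at a suitable randomized stopping time gives a non-degenerate measure $\mu'$ with strictly more bounded harmonic functions. Apply this to a simple random walk on the ICC group $\extsym{\Z^3}$. The $\mu'$-random walk is a subsequence of the $\mu$-random walk, so it stabilizes to the same bijection $F_\infty$. Poisson integrals against the law of $F_\infty$ are $\mu$-harmonic, so $F_\infty$ does not describe the Poisson boundary of $\mu'$. Thus Theorem \ref{thm: main} fails without finite entropy.
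\end{rem}

\section{Boundary triviality for recurrent projections}\label{sec: recurrent}

For $H=\Z$ or $\Z^2$, the next result was proved for finitely supported measures in \cite[Propositions 6.1 and 6.2]{Sil23}, and for adapted symmetric measures with a finite second moment by Gournay \cite{Gou26}. We follow the counting by displacement of \cite{Sil23}.

\begin{prop}\label{prop: recurrent}
Let $H$ be finitely generated of subexponential growth. If a probability measure $\mu$ on $\extsym{H}$ has a finite first moment and a recurrent projection to $H$, then its Poisson boundary is trivial.
\end{prop}
\begin{proof}
Counting each point at its last visit before time $n$, and using recurrence, we have
\[
\E|\{S_0,\ldots,S_{n-1}\}|=\sum_{m<n}\P(S_j\ne e\text{ for }1\le j\le m)=o(n).
\]
Since $\supp{F_n}\subseteq\bigcup_{j\le n}S_{j-1}\supp{\sigma_j}$, every finite $K\subseteq H$ satisfies
\[
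\E|\supp{F_n}|\le|K|\cdot o(n)+n\,\E|\supp{\sigma_1}\setminus K|.
\]
Hence $\E|\supp{F_n}|=o(n)$. Let $C$ be larger than twice the first moment of $\mu$. For $\delta>0$, let $Q_n$ be the set of $(f,x)\in G$ of word length at most $Cn$ with $|\supp f|\le\delta n$. Markov's inequality gives $\liminf_n\P(w_n\in Q_n)\ge1/2$.

Let $(f,x)\in Q_n$. By Subsection \ref{subsec: word length} we can list $\supp f$ as $y_1,\ldots,y_k$, following a path from $y_0=e$, so that $\sum_id_H(y_{i-1},y_i)\le Cn+2k\le5Cn$. The $2k+1$ elements $x$, $y_{i-1}^{-1}y_i$ and $y_i^{-1}f(y_i)$ determine $(f,x)$, and their lengths add up to at most $8Cn$. For $\varepsilon>0$, subexponential growth gives $Z_\varepsilon\coloneqq\sum_{y\in H}e^{-\varepsilon|y|}<\infty$. Therefore
\[
|Q_n|\le(\delta n+1)\,Z_\varepsilon^{\,2\delta n+1}\,e^{8C\varepsilon n}.
\]
Choosing first $\varepsilon$ and then $\delta$ small makes the exponential growth rate of $|Q_n|$ arbitrarily small. Theorem \ref{thm: criterion}, applied to the trivial boundary, finishes the proof.
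\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: first moment}]
The transient case is contained in Theorem \ref{thm: finite support mean}. If $S_n$ is recurrent, then it is irreducible on $H$, since $\bmu$ is adapted. By a theorem of Varopoulos, an infinite finitely generated group with a recurrent irreducible random walk is virtually $\Z$ or virtually $\Z^2$ \cite[Theorem 3.24]{Woe00}. So Proposition \ref{prop: recurrent} applies.
\end{proof}

\end{document}
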